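\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\mathrm{tr}}

\title{Remarks on the naive motivic Kahn--Priddy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the naive motivic analogue of the Kahn--Priddy theorem, which Hornbostel showed to fail at the prime $2$. Over a field of finite $p$-cohomological dimension, we prove that it nevertheless holds for torsion classes in every weight, except possibly in stems at bounded distance from the numbers $2(p-1)p^j$. For this, we show that classical Kahn--Priddy lifts can be compressed into skeleta of $B\Sigma_p$. We also determine the fields over which the theorem holds in all stems of weight zero. At the prime $2$ these are exactly the quadratically closed fields.
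\end{abstract}

\section{Introduction}

We work in the motivic stable homotopy category $\SH(k)$ of a field $k$, and localize everything at a prime $p\neq\mathrm{char}(k)$. Write $S$ for the motivic sphere spectrum, $\bS$ for the classical one, $B$ for $\Sigma^\infty B\Sigma_p$ and $\lambda:B\to\bS$ for the transfer. The Kahn--Priddy theorem \cite{KP} says that $\lambda$ is onto on $\pi_s$ for $s\geq1$. Its unstable form, which concerns the maps $\tau_p:D_pS^q\to S^{pq}$ out of extended powers, is an ingredient of Nishida's nilpotence theorem.

Hornbostel \cite{Ho} defined the maps $\tau_p$ in $\SH(k)$, forming $D_p$ with the simplicial set $E\Sigma_p$. He showed that a motivic unstable Kahn--Priddy theorem would make all torsion of positive degree nilpotent, and deduced the following \cite[Theorem 2.8]{Ho}.

\begin{theorem}[Hornbostel]\label{old}
If $p=2$ and $k$ is not formally real, then $(\tau_2)_*:\pi_{9,2w+1}(D_2S^{4,w})\to\pi_{9,2w+1}(S^{8,2w})$ is not onto for $w=1,2,3$.
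\end{theorem}

He gave one more example over $\C$, and suggested that the theorem should survive in weight zero. Recently, Balderrama \cite{Bal} proved a Kahn--Priddy theorem for the geometric classifying space $B_{\et}C_p$. This does not say which classes come from the simplicial classifying space, and that is the question we study.

\medskip

We use the grading with $\mathbb{G}_m=S^{1,1}$, and say that \emph{Kahn--Priddy holds in bidegree $(s,w)$} if
$$\lambda_*:\pi_{s,w}(B\wedge S)\to\pi_{s,w}(S)$$
is onto. Remark \ref{unstable} compares this with the unstable form. An integer $s$ is called \emph{$C$-exceptional} if $|s-2(p-1)p^j|\leq C$ for some $j\geq0$. Our main result says that in each weight the failure is confined to such stems.

\begin{theorem}\label{main}
Let $\cd_p(k)\leq d<\infty$ and $w\in\Z$. There is a constant $C=C(p,d,w)$ such that, for every $s\geq1$ which is not $C$-exceptional, the image of $\lambda_*$ is the torsion subgroup of $\pi_{s,w}(S)$. If $w\geq-1$, then Kahn--Priddy holds in these bidegrees.
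\end{theorem}

Thus at most $O(\log N)$ of the first $N$ stems are lost. The theorem covers algebraically closed fields, and all finitely generated fields except the formally real ones at $p=2$. Some finiteness hypothesis is needed, and elements of Kervaire invariant one cause failures in exceptional stems (Proposition \ref{sharp}).

Our second result holds over every field. It settles the weight zero question, and extends Theorem \ref{old} to all spheres, to real fields and to odd primes.

\begin{theorem}\label{fail}
\begin{itemize}
\item[(i)] Kahn--Priddy holds in all bidegrees $(s,0)$ with $s\geq1$ if and only if $H^i_{\et}(k,\Z/p)=0$ for all $i>0$. For $p=2$, this means that $k$ is quadratically closed.
\item[(ii)] For $w\geq1$, it holds in all bidegrees $(s,w)$ with $s\geq1$ only if $\pi_{*,w}(S)=0$.
\item[(iii)] For all $q$ and $w$, the map $\tau_p:D_pS^{q,w}\to S^{pq,pw}$ is not onto in bidegree $(pq+2p-3,\,pw+p-1)$.
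\end{itemize}
\end{theorem}

For instance, the weight zero statement is false at $p=2$ over $\Q$, over $\R$ and over every finite field of odd characteristic.

Theorem \ref{fail} is proved in section 2 and Theorem \ref{main} in section 3. Most of the work lies in a sharpening of the classical theorem, which is proved in the appendix. An \emph{$[a,b]$-complex} is a finite CW spectrum with cells in dimensions $a,\dots,b$, and $B^{(n)}$ is the $n$-skeleton of $B$.

\begin{theorem}\label{skel}
For $d\geq0$ and $m\geq1$ there is a constant $C$ with the following property. If $s\geq1$ is not $C$-exceptional and $X$ is an $[s,s+d]$-complex, then every map $X\to\bS$ factors through $\lambda:B^{(s-m)}\to\bS$.
\end{theorem}

Our constants are not effective, and we do not know whether infinitely many exceptional stems actually fail; see Question \ref{open}.

\section{On the failure of the motivic Kahn--Priddy theorem}

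For a motivic spectrum $E$, let $\Gamma_w(E)$ be the mapping spectrum from $S^{0,w}$ to $E$, and put $\Gamma_w=\Gamma_w(S)$. The functor $\Gamma_w(-)$ preserves colimits, so $\lambda_*$ is the map $\pi_s(B\wedge\Gamma_w)\to\pi_s(\Gamma_w)$. We need the following known results.

\begin{itemize}
\item[(a)] The spectrum $\Gamma_w$ is $w$-connective, and $\pi_{w,w}(S)=K^{MW}_{-w}(k)$ \cite{Mo}.
\item[(b)] For odd $p$ we have $S=S^+\vee S^-$, where $\rho=[-1]$ is nilpotent on $S^+$ and invertible on $S^-$. The ring $GW(k)$ acts on $S^+$ through the rank, and $\Gamma_w(S^-)$ is a filtered colimit of finite wedges of $\bS^w$ \cite{B2}. So $\lambda_*$ is onto on the minus part for $s>w$. For $p=2$ put $S^+=S$. If $p$ is odd or $k$ is not formally real, then $S^+_\Q=H\Q$ \cite{CD}.
\item[(c)] The slices are $s_tS^+=\bigvee_f\Sigma^{2t-f,t}H(\Ext^{f,2t})$, where $\Ext$ is the Adams--Novikov $E_2$-term \cite{L1}, \cite[Theorem 2.12]{RSO}. For $t>0$ the group $\Ext^{f,2t}$ is finite, and it vanishes unless $p-1$ divides $t$ and $f\leq t/(p-1)$. The effective cover $f_tS^+$ is pulled back from the prime field. It is built by colimits and extensions from the $p$-localizations of $\Sigma^{t,t}\Sigma^\infty U_+$, with $U$ smooth \cite[Proposition 4]{B1}.
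\item[(d)] The group $H^i(k,\Z/p(n))$ equals $H^i_{\et}(k,\mu_p^{\otimes n})$ for $i\leq n$, and is zero for $i>n$ \cite{V}.
\item[(e)] If $\cd_p(k)<\infty$, and $E$ is bounded below and killed by a power of $\rho$, then the slice filtration on $\pi_{**}(E/p)$ is separated \cite[Theorems 1.1 and 5.3]{BEO}; compare \cite{L2}. This applies to $E=f_tS^+$.
\end{itemize}

\begin{lemma}\label{conv}
If $\cd_p(k)\leq d$, then $\Gamma_w(f_tS^+/p)$ is $(t-d)$-connective. If $p$ is odd and $k$ is arbitrary, it has no homotopy below degree $w+t\frac{p-2}{p-1}$.
\end{lemma}

\begin{proof}
By (c), $\Gamma_w(s_tS^+/p)$ is built from groups $H^i(k,\Z/p(t-w))$ placed in degrees at least $2t-f-i$. By (d) we have $i\leq t-w$, and $i\leq d$ in the first case. So both bounds hold for all slices $s_{t'}S^+/p$ with $t'\geq t$, and a class below the bound lifts to every $f_{t'}S^+/p$. If $\cd_p(k)<\infty$, it vanishes by (e). For odd $p$ this covers all finitely generated fields, and the general case follows by continuity.
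\end{proof}

Over an algebraic closure $\bar k$, the unit $\bS\to\Gamma_0$ is an equivalence. This is due to Levine \cite{L1} and Wilson--{\O}stv{\ae}r \cite{WO}; it also follows from Lemma \ref{etale} below with $d=w=0$. Hence over $k$ we have
$$\Gamma_0(S^+)\simeq\bS\vee\widetilde\Gamma,$$
where $\widetilde\Gamma$ is the fibre of base change to $\bar k$.

\begin{proof}[Proof of Theorem \ref{fail}(i)]
Assume that $H^i_{\et}(k,\Z/p)=0$ for $i>0$. By (b) and the classical theorem, it is enough to show $\widetilde\Gamma=0$. If $p=2$, then $k$ is the filtered union of the quadratic closures of its finitely generated subfields, so we may assume $\cd_2(k)<\infty$. Only weights divisible by $p-1$ occur in (c). Therefore base change to $\bar k$ is an equivalence on every $\Gamma_0(s_tS^+/p)$, and Lemma \ref{conv} gives $\widetilde\Gamma/p=0$. By (b), $\widetilde\Gamma$ is also rationally trivial.

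For the converse, we show that $\mathrm{coker}(\lambda_*)/p$ is non-zero in some bidegree $(s,0)$ with $s\geq1$.

\emph{Let $p$ be odd.} We claim that $H^i_{\et}(k,\Z/p)\neq0$ for some $1\leq i\leq p-1$. The ring $H^*_{\et}(k,\Z/p)$ consists of the Galois invariants of $H^*_{\et}(k(\mu_p),\Z/p)$, and the latter ring is generated in degree one by \cite{V}. So some non-zero product of eigenvectors of degree one is invariant. There are at most $p-1$ characters. If the product has more than $p-1$ factors, two of its non-empty initial subproducts have the same character, and we obtain a shorter non-zero invariant product. This proves the claim.

For $t\geq1$ the spectrum $\Gamma_0(f_tS^+)$ is rationally trivial, so by Lemma \ref{conv} its connectivity tends to infinity with $t$. The summand of $\Gamma_0(s_tS^+)$ indexed by $f$ is $(t-f)$-connective. For $t\geq p$ we have $t-f\geq2p-3$: if $t=2p-2$ then $f=1$, and if $t\geq3p-3$ then $t-f\geq3p-6$. The remaining slices are $H\Z$ and $\Sigma^{2p-3,p-1}H\Z/p$. It follows that
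\begin{equation}\label{low}
\pi_{2p-3-i,\,0}(S^+)\cong H^i_{\et}(k,\Z/p)\qquad(1\leq i\leq p-1).
\end{equation}
But $B\wedge\Gamma_0$ is $(2p-3)$-connective, so $\lambda_*$ is zero in these degrees.

\emph{Let $p=2$.} Put $H=H\Z/2$, and let $\bar H$ be the fibre of $S\to H$. The operation $Sq^4$ kills the unit, so it induces $h:\bar H\to\Sigma^{3,2}H$. Since $\Gamma_0(H)$ does not depend on the field, $h$ gives a map from $\widetilde\Gamma$ to the $H\F_2$-module $\Gamma_0(\Sigma^{3,2}H)$. As $\lambda$ is zero in mod $2$ homology, it suffices to find $x\in\pi_{s,0}(S)$, $s\geq1$, with $x_{\bar k}=0$ and $h(x)\neq0$. We use the Hopf element $\nu\in\pi_{3,2}(S)=\pi_{3,2}(\bar H)$, which satisfies $h(\nu)=1$ and $8\nu=0$ \cite{DI,RSO}. Note that a product of a symbol $[b]$ with a torsion class vanishes over $\bar k$, where $[b]$ is divisible.

If $\{a,b\}\neq0$ in $K_2^M(k)/2$, take $x=[a][b]\nu\in\pi_{1,0}(S)$. Then $h(x)=\{a,b\}$.

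Now let $K_2^M(k)/2=0$. By assumption $k$ contains a non-square $a$. For a quadratic extension $F'/F$ there is an exact sequence in mod $2$ Galois cohomology
$$H^1(F')\xrightarrow{N}H^1(F)\to H^2(F)\to H^2(F')\xrightarrow{N}H^2(F).$$
Applying it at most twice, we find $b\in k'=k(\zeta_8)$ whose norm is $a$ modulo squares. Over $k'$ we have $8[\zeta_8]=0$. A lift $\tau_8\in\pi_{0,-1}(S/8)$ of $[\zeta_8]$ maps to the generator $\tau$ of $H^0(k',\Z/2(1))$. Extend $\nu$ to $\bar\nu:\Sigma^{3,2}S/8\to\bar H$. Then $h\bar\nu$ is the unique extension of the unit of $H$ over $S/8$, so $h([b]\bar\nu\tau_8)=\tau\{b\}$. The transfer $x\in\pi_{2,0}(S)$ of $[b]\bar\nu\tau_8$ from $k'$ to $k$ vanishes over $\bar k$, and $h(x)=\tau\{a\}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}(ii) and (iii)]
If $\Gamma_w\neq0$, its lowest homotopy group lies in a degree $\geq w\geq1$ by (a). The spectrum $B\wedge\Gamma_w$ has no homotopy in that degree, which proves (ii).

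The lowest homotopy group $\pi$ of $\Gamma_{p-1}(S^+)$ lies in degree $2p-3$. For $p=2$ it is $W(k)$ by (a). For odd $p$ it is $\Z/p$, by the slice argument leading to (\ref{low}). In both cases $\pi$ has a quotient $\Z/p$ on which $GW(k)$ acts through the rank. Let $Y=S^{q,w}$. On plus parts, the inclusion $\iota_p:Y^{\wedge p}\to D_pY$ is onto in the bidegree in question, because it is the lowest one in its weight. By the definition of $\tau_p$ we have $\tau_p\iota_p=\sum_{g\in\Sigma_p}g$. Each $g$ acts on $Y^{\wedge p}$ by a unit of $GW(k)$, and the ranks of these units form a character $\Sigma_p\to\{\pm1\}$. So the sum has rank $0$ or $p!$, and it is not onto on $\pi$.
\end{proof}

\begin{remark}\label{unstable}\rm
Suppose that $q$ is even and divisible by a large power of $p$. By James periodicity, $\tau_p:D_pS^{q,0}\to S^{pq,0}$ agrees on a large skeleton with a suspension of $(p!,\lambda):\bS\vee B\to\bS$; see \cite[section II.2]{BMMS}. Its cokernel in bidegree $(pq+s,w)$ is then $\mathrm{coker}(\lambda_*)/p$. So Theorems \ref{main} and \ref{fail}(i) apply to the unstable maps of \cite{Ho} as well.
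\end{remark}

\section{Relating the motivic theorem to the classical one}

We now compare $\Gamma_w$ with a spectrum of finite dimension. Let $\Gamma_w^{\et}(E)$ be the value of $\Gamma_w$ on the \'etale localization of $E$. The next lemma is a Quillen--Lichtenbaum theorem for the sphere. Such results are due to \cite[section 6]{BEO} and \cite[section 6]{BBX}; we prove the form we need.

\begin{lemma}\label{etale}
Let $\cd_p(k)\leq d$ and $n\geq1$. Put $\Gamma=\Gamma_w(S^+/p^n)$ and $\Gamma'=\Gamma_w^{\et}(S^+/p^n)$, and let $\Phi$ be the fibre of $\Gamma\to\Gamma'$.
\begin{itemize}
\item[(i)] The spectrum $\Gamma'$ is bounded below, and $H_i(\Gamma';\Z)=H^{-i}_{\et}(k,\mu_{p^n}^{\otimes-w})$. Hence it has a CW structure with cells in dimensions $-d,\dots,1$.
\item[(ii)] We have $\pi_s\Phi=0$ for $s\geq2(w+d)$, and $\Phi=0$ if $w+d\leq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Bachmann's rigidity theorem \cite[Theorem 6.6]{B3}, the $p$-complete \'etale motivic category of $k$ is equivalent to that of hypersheaves of spectra on the small \'etale site. Under this equivalence $S^{0,1}$ becomes a sheaf with stalk $\bS^\wedge_p$ and homology $\Z_p(1)$, the spectrum $H\Z/p$ becomes the constant sheaf $\Z/p$, and $S^-$ becomes zero. For smooth $U$, the sheaf corresponding to $\Sigma^\infty U_+/p$ is connective, because $U$ has no cohomology in negative degrees.

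On sheaves of bounded $p$-power exponent, the global sections functor lowers connectivity by at most $d$. As $H\Z$ has finite skeleta, this functor commutes with $H\Z\wedge-$ on bounded below sheaves of this kind. This gives (i).

Write $\Phi(E)$ for the fibre of $\Gamma_w(E)\to\Gamma_w^{\et}(E)$. By (c), $\Gamma_w^{\et}(f_tS^+/p^n)$ is $(t-d)$-connective. With Lemma \ref{conv}, the connectivity of $\Phi(f_tS^+/p^n)$ therefore tends to infinity with $t$. Each $s_tS^+/p^n$ is a finite extension of spectra $\Sigma^{a,t}H\Z/p$ with $a\leq2t+1$. By (d), $\Phi(\Sigma^{a,t}H\Z/p)$ vanishes for $t\geq w+d$, and it never has homotopy above degree $a-1$. So $\Phi$ is a finite extension of such terms with $0\leq t<w+d$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\max(1,2(w+d))$, and take $C$ from Theorem \ref{skel} for $d+1$ and $m$. Enlarge $C$ so that non-exceptional positive stems exceed $m$ and $w$. By (b) we may work with $S^+$. The image of $\lambda_*$ is torsion, since $B$ is rationally trivial.

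Let $x\in\pi_{s,w}(S^+)$ be killed by $p^n$. In the notation of Lemma \ref{etale}, $x$ is the Bockstein of some $x_1\in\pi_{s+1}\Gamma$. The image $x'$ of $x_1$ in $\pi_{s+1}\Gamma'$ comes from a $[-d,1]$-subcomplex $Z$. By duality it is represented by a map $\Sigma^{s+1}DZ\to\bS$, whose source is an $[s,s+d+1]$-complex. Theorem \ref{skel} yields
$$y'\in\pi_{s+1}(B^{(s-m)}\wedge\Gamma')\quad\text{with}\quad\lambda_*y'=x'.$$
The obstruction to lifting $y'$ to a class $y\in\pi_{s+1}(B^{(s-m)}\wedge\Gamma)$ lies in $\pi_s(B^{(s-m)}\wedge\Phi)$. This group is zero, because $\Phi$ has no homotopy in degrees $\geq m$. The difference $\lambda_*y-x_1$ comes from $\pi_{s+1}\Phi=0$. Applying the Bockstein, we see that $x$ lies in the image of $\lambda_*$.

Finally, $\pi_{s,w}(S^+)\otimes\Q=H^{-s}(k,\Q(-w))$ vanishes for $s\geq1$ and $w\geq-1$.
\end{proof}

Neither the finiteness hypothesis nor the exceptional stems can simply be omitted. The first example below uses the element $\mu_9\in\pi_{9,5}(S)$ of order two over $\C$. By \cite[Theorem 3.2]{Ho}, it maps to a unit in the homotopy of the Witt spectrum $\mathbf{KT}$.

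\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] Let $p=2$ and $k\supset\C$, and assume $K_n^M(k)/2\neq0$ for all $n$. If $s-w=4j$ with $j\geq1$, then $\pi_{s,w}(S)$ contains a torsion class outside the image of $\lambda_*$.
\item[(ii)] Let $k=\F_\ell$, where $p$ divides $\ell-1$ exactly once. If $s\geq4$ and $\pi_{s+1}(\bS/p)$ contains an element of Adams filtration one, then Kahn--Priddy fails in bidegree $(s,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Multiply $\mu_9^j$ by a power of $\eta$, or by a symbol which is non-zero mod $2$, so as to reach weight $w$. The resulting torsion class maps in $\pi_{**}\mathbf{KT}$ to a unit times a non-zero Pfister form. So it is non-zero in $\pi_{**}S[\eta^{-1}]$. On the other hand, $\Gamma_0(S[\eta^{-1}])$ is an $E_\infty$-ring with $2=0$. By the Hopkins--Mahowald theorem it receives a ring map from $H\F_2$. Hence $\Gamma_w(S[\eta^{-1}])$ is an $H\F_2$-module, and $\lambda$ induces zero on its homotopy.

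(ii) Here $S=S^+$, and $\Gamma_1$ is rationally trivial. So $\Gamma_1$ is the colimit of the spectra $\Sigma^{-1}\Gamma_1(S/p^n)$. By Lemma \ref{etale}(i), the colimit of their \'etale versions is bounded below, and its only homology group is $\Z/p$ in degree $-1$. We obtain a map $\Gamma_1\to\Sigma^{-1}\bS/p$, which is bijective on $\pi_s$ for $s\geq4$ by Lemma \ref{etale}(ii). It is zero in mod $p$ homology, as $\Gamma_1$ is $1$-connective. Since $\lambda$ is also zero in mod $p$ homology, every class in the image of $\lambda_*$ has Adams filtration at least two in $\bS/p$.
\end{proof}

A Kervaire invariant one element of order $p$ in stem $s=2(p-1)p^j-2\geq10$ lifts to a class in $\pi_{s+1}(\bS/p)$ of filtration one. So at $p=2$ Kahn--Priddy fails over $\F_3$ in weight one for $s=14,30,62$, using \cite{X} for the last stem. At $p=3$ it fails over $\F_7$ for $s=10,106,322$, using the preprint \cite{O}.

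\begin{question}\label{open}
If $\cd_p(k)<\infty$, does the conclusion of Theorem \ref{main} fail in only finitely many stems of each weight? Does Theorem \ref{main} extend to formally real fields of finite virtual cohomological dimension at $p=2$?
\end{question}

By Proposition \ref{sharp}(ii), a positive answer to the first part would imply that there are only finitely many Kervaire classes of order $p$, which is known through \cite{Ra,HHR,O}. For the second part, note that over $\R$ we have $\Gamma_0\simeq\bS\vee\Sigma^\infty_+BC_2$ at $p=2$ \cite{HO}. So Kahn--Priddy in bidegree $(s,0)$ would imply that the double transfer is onto in stem $s$. Our methods decide neither question.

\appendix
\section{Appendix: Kahn--Priddy lifts to skeleta}

This appendix proves Theorem \ref{skel} and contains no motivic homotopy theory. An Adams filtration argument first reduces to stems which are $p$-adically close to one of finitely many integers. These are then treated by a form of Wu's formula for lens spaces. The second step is in the spirit of the theorems of Adem and Browder, and of Minami's restrictions on spherical classes \cite{Mi}. Its main tool, the connectivity of $p$-th smash powers, comes from Jones \cite{J}.

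Let $G=C_p$, with standard complex character $\xi$. Write $L_c$ for the Thom spectrum of $c\xi$ over $BG$, put $L=L_0$, and let $\tr:L\to\bS$ be the transfer. For $c\geq0$ we have $L_c=L/L^{(2c-1)}$. Group actions are Borel unless we say otherwise. We use the Tate diagonal $Y\to(Y^{\wedge p})^{tG}$. It is natural in $Y$, and for a suspension spectrum it is induced by the diagonal $\Delta_Y$ \cite[sections III.1 and IV.3]{NS}. An $[s,s+d]$-complex with $s>d$ is a suspension spectrum.

We also use the following observation.
\begin{itemize}
\item[$(*)$] Let $(F_\mu)$ be a tower of spectra with finite homotopy groups and $\lim\pi_*F_\mu=0$. Given $\mu$ and $a\leq b$, there is $\mu'$ such that $[X,F_{\mu'}]\to[X,F_\mu]$ is zero for all $[a,b]$-complexes $X$.
\end{itemize}
Indeed, each tower $(\pi_iF_\mu)$ is pro-zero. A map from $X$ becomes null when followed by $b-a+1$ maps vanishing on $\pi_a,\dots,\pi_b$.

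Let $\Omega_F\subset\Z$ be the set of sums of at most $F$ terms $\pm p^j$. The lift in the next lemma is the usual one; see \cite{Bal} for its history. Its behaviour with respect to Adams filtration is studied more precisely in \cite{Ku,Bal}.

\begin{lemma}\label{adams}
Given $d$ and $m$, there is $F$ with the following property. Let $s>d+m+1$, and let $X$ be an $[s,s+d]$-complex. Every $x:X\to\bS$ has the form $\tr\circ y$. Unless $s=s_0+2r$ with $|s_0|\leq F$ and $r\in\Omega_F$, we can choose $y$ to be null in $L_c$, where $c=\lfloor(s-m)/2\rfloor$.
\end{lemma}

\begin{proof}
Let $\Psi Y$ be the pullback of $(Y^{\wedge p})^{hG}\to(Y^{\wedge p})^{tG}\leftarrow Y$. There is a natural cofibre sequence
$$(Y^{\wedge p})_{hG}\to\Psi Y\to Y.$$
There is also a natural map $\Psi Y\to Y^{\wedge p}$, which restricts to the transfer on the first term. For suspension spectra, $\Delta_Y$ gives a section $\delta_Y:Y\to\Psi Y$. In particular $\Psi\bS=\bS\vee L$, and we can write $\Psi(x)\delta_X=(x,-y)$. Composing with $\Psi\bS\to\bS$ gives $x^{\wedge p}\Delta_X=x-\tr\circ y$. The left side is null, since $s+d<ps$.

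If $g$ is zero in mod $p$ homology, so is $(g^{\wedge p})_{hG}$. By the cofibre sequence, $\Psi$ takes a composite of two such maps to a map which is zero in homology. So if $x$ has Adams filtration $\geq2n$, then $y$ has filtration $\geq n$.

The map $L\to L_c$ factors through $Q=L/L^{(2c-2)}$, whose integral homology groups have order at most $p$. So $\tau_{\leq s+d}Q$ is an extension of at most $n$ shifts of $H\F_p$, with $n$ depending only on $d$ and $m$. Any map $X\to Q$ of filtration $\geq n$ is therefore null.

It remains to consider $x$ of filtration $f<2n$. Then the Adams $E_2$-term of $\bS$ is non-zero in filtration $f$ and some stem in $[s,s+d]$. By the May spectral sequence, the corresponding internal degree is a sum of at most $f$ numbers of the form $2p^a-2p^b$ or $2p^a-1$. So $F=4n+d$ works.
\end{proof}

Put $\Lambda_\mu=\Sigma L_{-\mu}$. For a spectrum $Y$ with trivial action there are cofibre sequences
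\begin{equation}\label{tate}
(S^{-\mu\xi}\wedge Y)^{hG}\to Y^{tG}\to Y\wedge\Lambda_\mu,
\end{equation}
and $Y^{tG}=\lim_\mu Y\wedge\Lambda_\mu$. Composing with the canonical map $Y\to Y^{tG}$ gives a natural map $Y\to Y\wedge\Lambda_\mu$.

\begin{lemma}\label{segal}
If $2c<a\leq b$, there is $\mu\geq0$ such that $[X,L_c]\to[X,L_c\wedge\Lambda_\mu]$ is injective for all $[a,b]$-complexes $X$.
\end{lemma}

\begin{proof}
We use the Segal conjecture for $V=G_1\times G_2$, where $G_i=G$, and for its subgroups \cite{AGM}. It says that fixed points and homotopy fixed points of a finite genuine $V$-spectrum agree after $p$-completion. Let $Z$ be the genuine $V$-spectrum $S^{c\xi}$ inflated from $G_1$, and let $\mathcal F$ be the family of subgroups not containing $G_1$. Consider the cofibre sequence of genuine $G_2$-spectra
$$\mathcal Y=(E\mathcal F_+\wedge Z)^{G_1}\to Z^{G_1}\to\Phi^{G_1}Z=\bS.$$
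The last two terms have the same $p$-complete fixed points and homotopy fixed points, hence so has $\mathcal Y$. The underlying Borel spectrum of $\mathcal Y$ is $L_c$ with trivial action. So after $p$-completion
$$(L_c)^{tG}\simeq\Phi^{G_2}\mathcal Y\simeq\bigvee_H(\Phi^HZ)_{hV/H}\simeq L_c\vee\bigvee_{p-1}L,$$
where $H$ runs over the $p$ complements of $G_1$. The canonical map from $L_c$ is induced by $EG_1\to E\mathcal F$, and it is the inclusion of the summand $H=G_2$.

The groups $\pi_iL_c$ with $a\leq i\leq b$ are finite, so one power $p^n$ kills all the groups $[X,L_c]$. Hence $[X,L_c]$ injects into $[X,(L_c)^{tG}/p^n]$. Now apply $(*)$ to the fibres of the maps $(L_c)^{tG}/p^n\to L_c\wedge\Lambda_\mu/p^n$.
\end{proof}

\begin{proposition}\label{wu}
Fix $d\geq0$ and integers $s_0,c$ with $2c<s_0$. There is $J$ with the following property. Let $r>0$ be divisible by $p^J$ and not of the form $(p-1)p^j$. Let $s=s_0+2r$, and let $X$ be an $[s,s+d]$-complex. Then every $\mathrm{Aut}(G)$-invariant class $y\in[X,L]$ becomes null in $L_{r+c}$.
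\end{proposition}

\begin{proof}
Take $\mu$ from Lemma \ref{segal} for $c$ and $[s_0,s_0+d]$. Write $E_n=\tau_{\leq n}\bS$, fix $n>s_0+d+2\mu-2c$, and put $E=E_n$. Smashing the target with $E$ does not change the groups
\begin{equation}\label{range}
[X,L_{r+c}],\qquad[\Sigma^{-2r}X,L_c],\qquad[\Sigma^{-2r}X,L_c\wedge\Lambda_\mu].
\end{equation}
So we must show that the image $\bar y$ of $y$ in $[X,Y]$ vanishes, where $Y=E\wedge L_{r+c}$.

For any $n'$, the space $BSL_1E_{n'}$ has finitely many non-zero homotopy groups, all finite $p$-groups. So $K\xi$ is $E_{n'}$-orientable over $BG$ when $K$ is a large power of $p$. We choose the orientation so that the Euler class $e$ reduces to $z^K$, where $z=c_1(\xi)\in H^2(BG;\F_p)$. Below, $J$ is taken large compared with all constants which do not depend on $r$ or $X$.

\medskip
\emph{Case 1: $r$ has at least two non-zero digits in base $p$.}

\emph{Step 1: a vanishing relation.} Let $2R-1>s+d$, so that $y$ factors through the lens space $M=S(R\xi)/G$. Let a second copy $G_2$ of $G$ permute the factors of $M^p$, and let $\bar\rho$ be its reduced real regular representation. The diagonal has normal bundle $TM\otimes\bar\rho$, and $TM\oplus\R=R\xi$. So the Pontryagin--Thom collapse gives a $G_2$-map
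$$\kappa:(M^p)_+\to W=\mathrm{Th}(R\xi\otimes\bar\rho)$$
such that $\kappa\Delta_M$ is the zero section $\zeta$.

By naturality of the Tate diagonal, $\zeta y$ and $\kappa y^{\wedge p}\Delta_X$ agree in $[X,W^{tG}]$. They already agree in $[X,W^{hG}]$, because $W_{hG}$ has no cells in dimensions $\leq s+d$. The free $G_2$-complex $S(b\xi)_+\wedge X$ has dimension at most $2b-1+s+d$, whereas $X^{\wedge p}$ is $ps$-connective. Therefore
\begin{equation}\label{null}
\zeta y\ \text{ is equivariantly null on }\ S(b\xi)_+\wedge X\quad\text{if }\ 2b\leq(p-1)s-d.
\end{equation}

\emph{Step 2: Euler classes.} Choose $K>\mu+d+|s_0|+|c|$ as above for $E$, and put $D=(p-1)K$. Let $f_1,f_2\in E^{2D}(BG\times BG_2)$ be the pullbacks of $e^{p-1}$ from the two factors. The bundle $K\xi\otimes\bar\rho$ is the sum of the bundles $K\xi_1\xi_2^i$ for $1\leq i\leq p-1$, each of which is a pullback of $K\xi$. So it is $E$-oriented, and its Euler class $\varepsilon$ reduces mod $p$ to
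$$\prod_{i=1}^{p-1}(z_1+iz_2)^K=z_1^D-z_2^D.$$
The integral cohomology of $G\times G_2$ injects into the mod $p$ cohomology in positive degrees. Hence $\varepsilon-(f_1-f_2)$ vanishes in integral cohomology, so it is nilpotent and killed by a power of $p$. It follows that $\varepsilon^{p^v}=(f_1-f_2)^{p^v}$ for some $v$.

For large $J$ we have $r=Kp^ju$ with $j>v$ and $p\nmid u$. In the present case $u>p$. Put
$$N=p^ju+p^v,\qquad R=KN,\qquad i_0=p^j,\qquad l=D(N-i_0),\qquad b=l+\mu.$$
Then $2R-1>s+d$, and $2b\leq(p-1)(s-s_0)-2D+2\mu\leq(p-1)s-d$. Under the Thom isomorphism, $\zeta$ becomes the cap product with $\varepsilon^N=(f_1-f_2)^N$. So (\ref{null}) gives
\begin{equation}\label{sum}
\sum_i(-1)^i\binom Ni\,f_2^{N-i}\times(f_1^i\cap y)=0
\end{equation}
in $[(S(b\xi)/G_2)_+\wedge X,\ \Sigma^{2DN}E\wedge L]$.

\emph{Step 3: isolating one term.} For $i<i_0$ we have $D(N-i)\geq b$, so $f_2^{N-i}$ vanishes on $S(b\xi)/G_2$. Next put $c'=r+c-Di_0$. This is non-negative because $u>p$, so we can project (\ref{sum}) along $L\to L_{c'}$. The class $f_1^i\cap y$ becomes the composite
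$$X\xrightarrow{y}L\to E\wedge L_{c'+Di}\simeq\Sigma^{2Di}E\wedge L_{c'}.$$
For $i>i_0$ it is null, since $2(c'+Di)\geq2(r+c+D)>s+d$. For $i=i_0$ it is $\bar y$. By Lucas' theorem, $\binom N{i_0}\equiv u\not\equiv0$ mod $p$. We conclude that $f_2^{N-i_0}\times\bar y=0$ over $S(b\xi)/G_2$.

Now $f_2^{N-i_0}$ is the Euler class of $l\xi$. So the composite $X\xrightarrow{\bar y}Y\to S^{l\xi}\wedge Y$ is equivariantly null on $S((l+\mu)\xi)_+\wedge X$. It therefore lifts equivariantly to $S^{-\mu\xi}\wedge Y$. The maps $S^{-\mu\xi}\to S^0\to S^{l\xi}$ induce equivalences of Tate spectra. By (\ref{tate}), $\bar y$ thus maps to zero in $[X,Y\wedge\Lambda_\mu]$. Since $K$ divides $r$, we have $Y\simeq\Sigma^{2r}E\wedge L_c$. Lemma \ref{segal} and (\ref{range}) now give $\bar y=0$.

\medskip
\emph{Case 2: $r=ip^j$ with $1\leq i\leq p-2$.}

The group $\mathrm{Aut}(G)$ acts on the ring spectra $T_{n'}=(E_{n'})^{tG}$, which have finite homotopy groups. It splits them into summands $T_{n'}(\chi)$ indexed by the characters $\chi:\mathrm{Aut}(G)\to\Z_p^\times$. By the Segal conjecture and \cite[Lemma I.2.6]{NS}, the unit induces $\pi_*\bS^\wedge_p\cong\lim\pi_*T_{n'}$. So $(*)$ applies to the tower $(T_{n'}(\chi))$ for each $\chi\neq1$. Choose $n'\geq n$ such that $T_{n'}(\chi)\to T_n(\chi)$ kills all maps from $[s_0+1,s_0+d+1]$-complexes, for all $\chi\neq1$.

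Let $\omega$ be the character by which $\mathrm{Aut}(G)$ acts on $z$, and hence on $z^K$. Choose $K$ and $e$ for $E_{n'}$. Then $e$ is a unit in $\pi_*T_{n'}$. The map $\pi_*T_{n'}\to\pi_*T_0=\F_p[z^{\pm1}]$ has nilpotent kernel, so the $\omega$-component of $e$ is a unit too. Multiplication by its $(r/K)$-th power gives an equivalence $T_{n'}(1)\simeq\Sigma^{2r}T_{n'}(\omega^r)$, and a compatible one for $T_n$. As $\omega^r\neq1$, the map $[\Sigma X,T_{n'}(1)]\to[\Sigma X,T_n(1)]$ is zero.

For $s>n'$, the norm sequence gives equivariant isomorphisms $[\Sigma X,T_{n'}]\cong[X,E_{n'}\wedge L]$ and $[\Sigma X,T_n]\cong[X,E\wedge L]$. So the invariant class $y$ vanishes in $[X,E\wedge L]$, and $\bar y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skel}]
Take $F$ from Lemma \ref{adams}. For each $r_0\in\Omega_F$ and each $|s_0|\leq F$, apply Proposition \ref{wu} to $d$, $s_0+2r_0$ and $c=\lfloor(s_0+2r_0-m)/2\rfloor$. Let $J(r_0)$ be an exponent which works for all these $s_0$. The set $\{0,\pm1,\pm p,\pm p^2,\dots\}$ is compact in the $p$-adic topology, hence so is $\Omega_F$. Thus finitely many of the classes $r_0+p^{J(r_0)}\Z$ cover $\Omega_F$.

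Let $C$ be large compared with $d$, $m$, $F$ and these finitely many $r_0$. Let $s\geq1$ not be $C$-exceptional, and let $x:X\to\bS$. We claim that $x=\tr\circ y$ with $y$ null in $L_{\lfloor(s-m)/2\rfloor}$. If Lemma \ref{adams} does not already give this, then $s=s_0+2r_0+2r$ for one of the chosen $r_0$, with $p^{J(r_0)}$ dividing $r$. By the choice of $C$, the integer $r$ is positive and not of the form $(p-1)p^j$. Take any lift $y$ of $x$ and average it over $\mathrm{Aut}(G)$, which does not change $\tr\circ y$. The claim then follows from Proposition \ref{wu}.

So $y$ factors through $L^{(s-m)}$. The transfer $(p!,\lambda):\Sigma^\infty_+B\Sigma_p=\bS\vee B\to\bS$ restricts to $(p-1)!\,\tr$ on $L$. By cellular approximation,
$$[X,\bS]=p\,[X,\bS]+\lambda_*[X,B^{(s-m)}].$$
As $[X,\bS]$ is a finite $p$-group, the first summand can be omitted.
\end{proof}

\end{document}
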